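\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\bX}{\bar{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of Villemonais' bound for the coarse Ricci curvature of pure jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We derive Villemonais' curvature bound for pure jump particle systems from
  Kantorovich duality and one induction. The argument needs no measurable
  selection, no coupled process and no Dynkin formula. We also show that the
  bound is always an equality.
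\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(E,d)$ be a complete separable metric space, let $N\geq 1$, and equip
$E^N$ with the distance $d(\bx,\by)=\frac1N\sum_{i=1}^N d(x_i,y_i)$. We write
$\bx^{i,u}$ for the configuration obtained from $\bx\in E^N$ by moving its
$i$-th particle to $u\in E$. Throughout, $(\bX_t)_{t\geq0}$ is the pure jump
Markov process on $E^N$ whose generator acts on bounded measurable functions by
\begin{align}
\label{eq:generator}
  \cL f(\bx)=\sum_{i=1}^N\int_E\big[f(\bx^{i,u})-f(\bx)\big]\,F_i^{\bx}(du).
\end{align}
Each $F_i^{\bx}=F_i(x_i,\bx,\cdot)$ is a finite non-negative measure on $E$,
has a finite first moment and depends measurably on $\bx$. The process is
supposed to be non-explosive: from any starting point, it almost surely makes
finitely many jumps in bounded time intervals. The total rate
\[
  q(\bx)=\sum_{i=1}^N F_i^{\bx}(E)
\]
need not be bounded, even locally. Denoting by $(P_t)_{t\geq0}$ the semigroup
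of $\bX$ and by $\cW_d$ the Wasserstein distance, the coarse Ricci curvature
$\sigma\in[-\infty,+\infty]$ is the supremum of the real numbers $c$ such that
\begin{align}
\label{eq:contraction}
  \cW_d\big(P_t(\bx,\cdot),P_t(\by,\cdot)\big)\leq e^{-ct}\,d(\bx,\by),
  \quad\forall t\geq0,\ \forall\bx,\by\in E^N.
\end{align}

\medskip In Section~\ref{sec:main}, we give a new proof of the lower bound on
$\sigma$ due to Villemonais~\cite[Theorem~2.1]{Villemonais}. The original proof
builds an operator $\cL^c$ from optimal couplings of the jump measures and
computes $\cL^cd$. This takes a few lines, and we keep it. The substantial part
is the passage from $\cL^cd\leq-cd$ to~\eqref{eq:contraction}, which
in~\cite{Villemonais} rests on three tools: Zhang's measurable selection
theorem~\cite{Zhang}, so that $\cL^c$ generates a process; Chen's theory of
Markovian couplings~\cite[Chapter~2]{Chen}, so that this process does not
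explode and has the right marginals; and a localized Dynkin formula for the
unbounded function $d$. We use none of them. Instead, we let two bounded test
functions evolve separately and check by induction that an inequality between
them persists. The operator $\cL^c$ is evaluated at one pair of points at a
time, so its dependence on that pair is irrelevant. The only outside facts we
need are Kantorovich's theorem for two fixed measures and the exponential
formula for a jump process with bounded rates.

Several ingredients are classical. Reading curvature on test functions is
standard in discrete time~\cite{Ollivier}, uniformization goes back to
Jensen~\cite{Jensen}, and lazy kernels are used to define the curvature of
graphs in~\cite{LinLuYau,MunchWojciechowski}. The closest dual arguments in
continuous time are those of Alfonsi, Corbetta and
Jourdain~\cite{AlfonsiCorbettaJourdain}, for bounded rates on $\R^n$ under a
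moment condition, and of M\"unch and Wojciechowski~\cite{MunchWojciechowski},
who handle unbounded rates on locally finite weighted graphs through non-linear
cutoff semigroups. Veysseire~\cite[Theorem~9]{Veysseire}
obtains~\eqref{eq:contraction} on Polish spaces from a small-time hypothesis on
$P_t$, using measurable selection and Zorn's lemma. What keeps our proof short
is the treatment of large rates: where $q$ is large, we freeze the process and
give the two test functions opposite extreme values, which makes the desired
inequality automatic there.

\medskip Section~\ref{sec:complements} contains two complements, neither of
which is used in Section~\ref{sec:main}. In Subsection~\ref{sec:measurable}, we
show directly that the rates of $\cL^c$ can be taken measurable, so that this
feature of the original construction is also recovered. In
Subsection~\ref{sec:sharp}, we prove that the lower bound equals $\sigma$.

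\section{Definitions and main result}
\label{sec:main}

\subsection{Reminders about couplings and duality}

Let $S$ stand for $E$ or $E^N$, and let $\mu,\nu$ be finite non-negative
measures on $S$ with the same mass. We denote by $\Pi(\mu,\nu)$ the set of
their couplings, that is, of non-negative measures on $S\times S$ with
marginals $\mu$ and $\nu$. Writing $\pi(\varphi)$ for the integral of $\varphi$
against $\pi$, we set
$\cW_d(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\pi(d)\in[0,+\infty]$. A pair $(f,g)$
of bounded measurable functions on $S$ is called \emph{admissible} if
\[
  f(x)-g(y)\leq d(x,y),\quad\forall x,y\in S.
\]
Kantorovich's theorem~\cite[Theorem~1.3]{Villani} states that the infimum
defining $\cW_d(\mu,\nu)$ is attained, by couplings called optimal, and that
\begin{align}
\label{eq:duality}
  \cW_d(\mu,\nu)=\sup\big\{\mu(f)-\nu(g)\ :\ (f,g)\text{ admissible}\big\}.
\end{align}
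It requires no moment condition on $\mu$ or $\nu$.

As in~\cite[Section~2.1]{Villemonais}, a \emph{coupling operator} of $\cL$ is
an operator $\cL^c$ on functions of $(\bx,\by)\in E^N\times E^N$ which, for
each bounded measurable $f$, sends $(\bx,\by)\mapsto f(\bx)$ to
$(\bx,\by)\mapsto\cL f(\bx)$, and $(\bx,\by)\mapsto f(\by)$ to
$(\bx,\by)\mapsto\cL f(\by)$.

\subsection{Main result}

For $x,y\in E$ and finite non-negative measures $m_1,m_2$ on $E$ with finite
first moments, Villemonais' functional is
\begin{align*}
  J_d^{x,y}(m_1,m_2)
  ={}&\cW_d\big(m_1+m_2(E)\delta_x,\ m_2+m_1(E)\delta_y\big)\\
  &-\big(m_1(E)+m_2(E)\big)\,d(x,y).
\end{align*}

\begin{thm}[Villemonais]
\label{thm:main}
The generator~\eqref{eq:generator} admits a coupling operator $\cL^c$
satisfying
\begin{align}
\label{eq:identity}
  \cL^cd(\bx,\by)=\frac1N\sum_{i=1}^N J_d^{x_i,y_i}(F_i^{\bx},F_i^{\by}),
  \quad\forall\bx,\by\in E^N,
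\end{align}
and
\begin{align}
\label{eq:bound}
  \sigma\geq\kappa:=-\sup_{\bx\neq\by}
  \frac{\frac1N\sum_{i=1}^N J_d^{x_i,y_i}(F_i^{\bx},F_i^{\by})}{d(\bx,\by)}.
\end{align}
\end{thm}

\begin{proof}
\textit{Step 1: the operator of~\cite{Villemonais}.} For each $\bx,\by$ and
$i$, let $n^i_{\bx,\by}$ be any optimal coupling of
$F_i^{\bx}+F_i^{\by}(E)\delta_{x_i}$ and $F_i^{\by}+F_i^{\bx}(E)\delta_{y_i}$,
and set
\begin{align}
\label{eq:Lc}
  \cL^c\varphi(\bx,\by)=\sum_{i=1}^N\int_{E\times E}
  \big[\varphi(\bx^{i,u},\by^{i,v})-\varphi(\bx,\by)\big]\,n^i_{\bx,\by}(du,dv).
\end{align}
If $\varphi$ depends on one variable only, each integral is taken against a
marginal of $n^i_{\bx,\by}$, and the added Dirac mass contributes zero. So
$\cL^c$ is a coupling operator. If $\varphi=d$, the bracket equals
$(d(u,v)-d(x_i,y_i))/N$, which gives~\eqref{eq:identity}.

\medskip\noindent\textit{Step 2: the induction.} Fix a real number
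$c\leq\kappa$ (if $\kappa=-\infty$, there is nothing more to prove). Then
$\cL^cd\leq-cd$ everywhere, both sides being zero on the diagonal. Fix also an
admissible pair $(f,g)$ on $E^N$, with values in $[-C,C]$. For
$\lambda>\max(c,0)$, define
\[
  A=\{q\leq\lambda/2\},\qquad M=I+\lambda^{-1}\one_A\cL.
\]
Thus $M$ is a Markov kernel for which every point outside $A$ is absorbing. Let
$(f_0,g_0)$ be equal to $(f,g)$ on $A$ and to $(-C,C)$ outside $A$, and put
$f_k=M^kf_0$ and $g_k=M^kg_0$. We claim that, for all $k\geq0$,
\begin{align}
\label{eq:induction}
  f_k(\bx)-g_k(\by)\leq(1-c/\lambda)^k\,d(\bx,\by),\quad\forall\bx,\by\in E^N.
\end{align}

The functions $f_k,g_k$ take values in $[-C,C]$, and $(f_k,g_k)=(-C,C)$ outside
$A$. Hence the left side is non-positive if $\bx\notin A$ or $\by\notin A$. Now
let $\bx,\by\in A$. The case $k=0$ is the admissibility of $(f,g)$. The total
mass in~\eqref{eq:Lc} is $q(\bx)+q(\by)\leq\lambda$, so the map
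$\varphi\mapsto(\varphi+\lambda^{-1}\cL^c\varphi)(\bx,\by)$ is integration
against a probability measure. Applying it to both sides
of~\eqref{eq:induction} at rank $k$ gives
\begin{align*}
  f_{k+1}(\bx)-g_{k+1}(\by)
  &\leq(1-c/\lambda)^k\,(d+\lambda^{-1}\cL^cd)(\bx,\by)\\
  &\leq(1-c/\lambda)^{k+1}\,d(\bx,\by),
\end{align*}
which proves the claim.

\medskip\noindent\textit{Step 3: back to continuous time.} Let $\tau$ be the
exit time of $\bX$ from $A$. The jump process $(\bX_{t\wedge\tau})_{t\geq0}$
has the bounded generator $\one_A\cL=\lambda(M-I)$, so its semigroup is
$\sum_{k\geq0}e^{-\lambda t}\frac{(\lambda t)^k}{k!}M^k$.
Summing~\eqref{eq:induction} with these Poisson weights yields
\[
  \E_{\bx}f_0(\bX_{t\wedge\tau})-\E_{\by}\,g_0(\bX_{t\wedge\tau})
  \leq e^{-ct}\,d(\bx,\by).
\]
Almost surely, $\bX$ visits finitely many states during $[0,t]$. For $\lambda$
large enough they all lie in $A$, and then $f_0(\bX_{t\wedge\tau})=f(\bX_t)$
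and $g_0(\bX_{t\wedge\tau})=g(\bX_t)$. Letting $\lambda\to\infty$, bounded
convergence gives $P_tf(\bx)-P_tg(\by)\leq e^{-ct}d(\bx,\by)$.
By~\eqref{eq:duality}, taking the supremum over $(f,g)$
yields~\eqref{eq:contraction}. Hence $\sigma\geq c$, and~\eqref{eq:bound}
follows.
\end{proof}

\begin{rem}
Steps 2 and 3 use neither the symmetry of $d$ nor the triangle inequality, and
\cite[Theorem~1.3]{Villani} covers all non-negative lower semicontinuous costs
on Polish spaces. So $d$ may be replaced by any such cost $E\times E\to\R_+$
for which the right side of~\eqref{eq:identity} is finite, for example by
$\one_{x\neq y}$. The conclusion is that~\eqref{eq:contraction} holds whenever
this right side is at most $-c\,d(\bx,\by)$ for all $\bx,\by$.
\end{rem}

\section{Some properties of the coupling operator}
\label{sec:complements}

\subsection{Measurability of the rates}
\label{sec:measurable}

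To run a jump process with generator~\eqref{eq:Lc}, one needs $n^i_{\bx,\by}$
to be measurable in $(\bx,\by)$. Since Step~1 accepts any optimal couplings, it
suffices to take those given by the next proposition, with $s=(\bx,\by)$. The
statement is known~\cite{Zhang}. We prove it by successive minimization, a
device borrowed from Krylov's construction of Markov selections
(see~\cite[Chapter~12]{StroockVaradhan}).

\begin{prop}
\label{prop:measurable}
Let $\mu_s,\nu_s$ be finite non-negative measures on $E$, with equal masses and
finite first moments, depending measurably on a parameter $s$. There are
optimal couplings $\pi_s\in\Pi(\mu_s,\nu_s)$ such that $s\mapsto\pi_s(B)$ is
measurable for every Borel set $B\subset E\times E$.
\end{prop}

\begin{proof}
Taking $\pi_s=0$ where the mass vanishes and normalizing elsewhere, we may work
with probability measures. We use the weak topology, whose Borel $\sigma$-field
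is generated by the evaluations on Borel sets. Below, $\varphi$ denotes any
non-negative lower semicontinuous function on $E\times E$, so that
$\pi\mapsto\pi(\varphi)$ is lower semicontinuous too.

Let $(U_k)_{k\geq1}$ be a base of open sets of $E\times E$, closed under finite
intersections. Put $\varphi_0=d$ and $\varphi_k=\one_{U_k}$ for $k\geq1$. The
set $K_0(s)=\Pi(\mu_s,\nu_s)$ is compact by Prokhorov's theorem. Define
recursively
\begin{align*}
  T_k(s,\varphi)&=\min_{\pi\in K_k(s)}\pi(\varphi),\\
  K_{k+1}(s)&=\{\pi\in K_k(s):\pi(\varphi_k)=T_k(s,\varphi_k)\}.
\end{align*}
These sets are non-empty, compact and nested, so they have a common element
$\pi_s$. It is optimal because it lies in $K_1(s)$, and
$\pi_s(\varphi_k)=T_k(s,\varphi_k)<\infty$ for all $k$. By the monotone class
theorem, it remains to show that every $T_k(\cdot,\varphi)$ is measurable.

For $k=0$, this holds because
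$(\mu,\nu)\mapsto\min_{\pi\in\Pi(\mu,\nu)}\pi(\varphi)$ is lower
semicontinuous. Indeed, along a convergent sequence of pairs of marginals, the
minimizers are tight, and their limit points couple the limiting marginals. To
pass from $k$ to $k+1$, we use the formula
\[
  T_{k+1}(s,\varphi)=\sup_{j\in\mathbb{N}}
  \big[T_k(s,\varphi+j\varphi_k)-j\,T_k(s,\varphi_k)\big].
\]
To check it, note that the bracket is the minimum over $K_k(s)$ of
$\pi\mapsto\pi(\varphi)+j\big(\pi(\varphi_k)-T_k(s,\varphi_k)\big)$. As
$j\to\infty$, these lower semicontinuous functions increase to $\pi(\varphi)$
on $K_{k+1}(s)$ and to $+\infty$ elsewhere. Since $K_k(s)$ is compact, their
minima increase to the minimum of their limit.
\end{proof}

\subsection{Sharpness of the bound}
\label{sec:sharp}

Villemonais observes that~\eqref{eq:bound} is an equality for birth and death
processes. On locally finite graphs, exact formulas for the curvature in terms
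of the generator are proved in~\cite{MunchWojciechowski} and by Cheng, Li and
Wu~\cite[Theorems~2.2 and~2.4]{ChengLiWu}. Admissible pairs give equality in
the general case. The idea of testing the generator on functions that saturate
the constraint at a given pair of points comes from the limit-free formula
of~\cite{MunchWojciechowski}.

\begin{prop}
\label{prop:sharp}
In the setting of Theorem~\ref{thm:main}, one has $\sigma=\kappa$.
\end{prop}

\begin{proof}
Assume that~\eqref{eq:contraction} holds for some $c\in\R$, and fix
$\bx\neq\by$. For each $i$, take an admissible pair $(a_i,b_i)$ on $E$, let
$\varepsilon_i=d(x_i,y_i)-a_i(x_i)+b_i(y_i)\geq0$, and set
\[
  \tilde a_i=a_i+\varepsilon_i\one_{\{x_i\}},\qquad
  \tilde b_i=b_i+\varepsilon_i\one_{E\setminus\{y_i\}}.
\]
This change can increase $a_i(u)-b_i(v)$ only at $(u,v)=(x_i,y_i)$, where the
new value is $d(x_i,y_i)$. Hence $f(\bar z)=\frac1N\sum_i\tilde a_i(z_i)$ and
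$g(\bar z)=\frac1N\sum_i\tilde b_i(z_i)$ form an admissible pair on $E^N$ with
$f(\bx)-g(\by)=d(\bx,\by)$. It follows that
$P_tf(\bx)-P_tg(\by)\leq e^{-ct}d(\bx,\by)$, with equality at $t=0$.
Differentiating at $t=0$, by the backward Kolmogorov equation for bounded
measurable functions, we get
\[
  \cL f(\bx)-\cL g(\by)\leq-c\,d(\bx,\by).
\]
With $m_1=F_i^{\bx}$ and $m_2=F_i^{\by}$, the left side is the average over $i$
of
\begin{align*}
  &m_1\big(\tilde a_i-\tilde a_i(x_i)\big)-m_2\big(\tilde b_i-\tilde b_i(y_i)\big)\\
  &\qquad\geq m_1\big(a_i-a_i(x_i)-\varepsilon_i\big)
     -m_2\big(b_i-b_i(y_i)+\varepsilon_i\big)\\
  &\qquad=\big(m_1+m_2(E)\delta_{x_i}\big)(a_i)
     -\big(m_2+m_1(E)\delta_{y_i}\big)(b_i)\\
  &\qquad\qquad-\big(m_1(E)+m_2(E)\big)\,d(x_i,y_i).
\end{align*}
By~\eqref{eq:duality}, the supremum of the last expression over $(a_i,b_i)$ is
$J_d^{x_i,y_i}(F_i^{\bx},F_i^{\by})$. The $N$ pairs can be chosen
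independently, so
\[
  \frac1N\sum_{i=1}^NJ_d^{x_i,y_i}(F_i^{\bx},F_i^{\by})\leq-c\,d(\bx,\by).
\]
Thus $c\leq\kappa$, and therefore $\sigma\leq\kappa$. The reverse inequality
is~\eqref{eq:bound}.
\end{proof}

\end{document}
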